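\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}

\title{Marked graphs, graph-links and\\ faster recursions for the bracket polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Traldi proved that labeled graphs defining the same graph-link give multiply marked graphs that are equivalent under Reidemeister moves, marked local complementation and $r$-simplification, and he left the converse open. We prove the converse and show that the two theories have the same equivalence classes. We also identify the Reidemeister classes of singly marked graphs with oriented graph-links, extending a theorem of Ilyutko from one component to any number. Finally we improve the bound $2^{n}$ given by the recursion for the bracket. Up to polynomial factors, the three-variable bracket can be calculated in time $2^{n-\sqrt{2n}}$ for every $n$-vertex marked graph, and in time $1.889^{n}$ for every virtual link diagram with $n$ classical crossings.

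\bigskip

\textit{Keywords. }graph-link, isotropic system, Kauffman bracket, local complement, marked graph, parity, Reidemeister move, virtual link

\bigskip

\textit{2020 Mathematics Subject Classification.} 57K12, 05C50, 05C31
\end{abstract}

\section{Introduction}

A \textit{multiply marked graph}, or simply a \textit{marked graph}, is a finite graph in which each vertex is either unmarked or carries one of the marks $r$, $c$, $cr$, $u$, $ur$. Loops are allowed, and so are vertexless \textit{free loops}. The graph is \textit{singly marked} if no mark other than $c$ occurs. An oriented virtual link diagram $D$ and an Euler system $C$ of its 4-regular universe graph determine a marked interlacement graph $\mathcal{L}(D,C)$. Its loops record the negative crossings, and its marks record how $C$ passes through the crossings. Most marked graphs do not arise in this way, but every marked graph $G$ has a \textit{bracket polynomial} $[G]\in\mathbb{Z}[A,B,d]$, and $[\mathcal{L}(D,C)]$ is the Kauffman bracket $[D]$. The bracket and the Reidemeister moves were defined for unmarked graphs by Traldi and Zulli \cite{TZ}, and for singly and multiply marked graphs by Traldi \cite{T2,T4}.

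The \textit{graph-links} of Ilyutko and Manturov \cite{IM,IM1} give another abstraction of link diagrams. They are equivalence classes of simple graphs with labeled vertices. Ilyutko \cite{I} showed that graph-links with one component correspond bijectively to the Reidemeister classes of \cite{TZ}. For any number of components, Traldi associated a marked graph $mark(H)$ to each labeled graph $H$. He proved that equivalent labeled graphs give marked graphs that are equivalent under Reidemeister moves, marked local complementation and a further operation called $r$-simplification \cite[Theorem 28]{T4}.

Several questions were left open in \cite{T4}. Does the converse of this theorem hold, and is $r$-simplification needed (Section 6)? Does Ilyutko's correspondence extend to several components (Section 1)? Are locally equivalent singly marked graphs always related by pivots (Section 5)? Our first theorem answers all of them. The definitions are recalled in Sections 2 and 4.

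\begin{theorem}
\label{main}
(a) Two labeled graphs $H$ and $H'$ define the same graph-link if and only if $mark(H)$ and $mark(H')$ are equivalent under Reidemeister moves, marked local complementation and $r$-simplification. Every marked graph is equivalent in this sense to some $mark(H)$. The first assertion is false if $r$-simplification is omitted.

(b) Each singly marked graph $G$ determines an oriented graph-link $\Lambda(G)$, and every oriented graph-link arises in this way. For singly marked $G$ and $G'$ the following are equivalent.

\begin{enumerate}
\item[(i)] $\Lambda(G)=\Lambda(G')$.

\item[(ii)] $G$ and $G'$ are related by marked pivots and Reidemeister moves that involve only singly marked graphs.

\item[(iii)] $G$ and $G'$ are Reidemeister equivalent as multiply marked graphs.
\end{enumerate}

(c) Two singly marked graphs related by marked local complementations are related by marked pivots.
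\end{theorem}

Orientations and a writhe for graph-links were introduced by Ilyutko and Safina \cite{IS}. We use our own formulation, Definition \ref{orlink}, and do not compare it with theirs. The implication from (iii) to (ii) needs a separate idea, because a multiply marked Reidemeister move can produce a graph that is not locally equivalent to any singly marked graph. We avoid such graphs by applying Manturov's parity projection \cite{M} three times.

We then turn to the recursion of \cite[Theorem 1]{T4}. It branches in two whenever a non-isolated vertex is removed, so it calculates the bracket of an $n$-vertex graph in time $O^{\ast}(2^{n})$. (The notation $O^{\ast}$ suppresses factors polynomial in $n$.) Faster methods are known for classical diagrams, where planarity gives $2^{O(\sqrt{n})}$ \cite{ENSS,SIT}, and for interlace polynomials of graphs of small clique-width or treewidth \cite{BH,Co}. We know of no earlier bound better than $O^{\ast}(2^{n})$ for the three-variable bracket of arbitrary marked graphs, or of arbitrary virtual diagrams.

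\begin{theorem}
\label{fast}
There are deterministic algorithms for the following tasks.

(a) Given a marked graph $G$ with $n$ vertices, calculate $[G]$ in time $O^{\ast}(2^{n-\sqrt{2n}})$.

(b) Given a virtual link diagram $D$ with $n$ classical crossings, calculate $[D]=[\mathcal{L}(D,C)]$ in time $O^{\ast}(24^{n/5})$. Here $24^{1/5}<1.889$.

(c) For fixed $d\in\{\pm2,\pm4,\pm8,\ldots\}$, given a marked graph $G$ with $n$ vertices, calculate $[G]\in\mathbb{Z}[A,B]$ in time $O^{\ast}((2-\delta_{d})^{n})$, where $\delta_{d}>0$.
\end{theorem}

The subexponential counting algorithms recently announced in \cite{Cl,OA} are not used here. They apply to a diagram when $d$ is a fixed positive integer, because the bracket is then a sum over edge colorings with local weights. We do not know how to apply them to an indeterminate $d$ or to a dense graph.

Both theorems are proved using Bouchet's isotropic systems \cite{B1,B2,B3}, an approach suggested in the introduction of \cite{T4}; see also \cite{Tb}. Section 2 translates marked graphs into this language. Its lemmas are versions of Bouchet's results, and Theorem \ref{main} (c) follows from them at once. Section 3 develops Reidemeister moves for isotropic systems, Section 4 compares them with the two sets of graph moves, and Section 5 proves Theorem \ref{fast}.

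\section{Isotropic systems and local complementation}

Graphs have no parallel edges, and all our equivalence relations include isomorphism. The set of neighbors of $v$ other than $v$ itself is $N(v)$. Vector spaces are over $GF(2)$.

\begin{definition}
\cite{T4} The \emph{marked local complement} $G^{v}$ is obtained from $G$ by toggling the adjacency of each pair of distinct elements of $N(v)$ and changing marks as follows:
\begin{align*}
\text{at }v:\quad & \text{none}\leftrightarrow u,\quad r\leftrightarrow ur,\quad c\leftrightarrow cr;\\
\text{on }N(v):\quad & \text{none}\leftrightarrow r,\quad c\leftrightarrow ur,\quad u\leftrightarrow cr.
\end{align*}
If $w\in N(v)$, the \emph{marked pivot} is $G^{vw}=((G^{v})^{w})^{v}$. The \emph{$r$-simplification} of $G$ is obtained by erasing each letter $r$ and toggling the loop at the vertex that carried it.
\end{definition}

For each element $v$ of a finite set $V$ let $K_{v}=\{0,a_{v},b_{v},x_{v}\}$ be a 2-dimensional space, with $\ip{p}{q}=1$ if and only if $p$ and $q$ are distinct and nonzero. We think of $a_{v}$ and $b_{v}$ as the two smoothings of a crossing, and of $x_{v}$ as going straight through it. For $p\in\{a_{v},b_{v}\}$, the other smoothing is $\bar{p}=p+x_{v}$. If $W\subseteq V$ then $K^{W}$ is the orthogonal sum of the $K_{v}$ with $v\in W$, and $X_{W}=\{x_{v}:v\in W\}$. A subspace $L\subseteq K^{V}$ is \textit{Lagrangian} if $L=L^{\perp}$.

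\begin{definition}
A \emph{system} on $V$ is a pair $\Sigma=(L,f)$, where $L\subseteq K^{V}$ is Lagrangian and $f\geq0$ is an integer. In a \emph{signed system} each vertex also has a sign. We then put $o_{v}=a_{v}$ if $v$ is positive and $o_{v}=b_{v}$ if $v$ is negative, and for $y\in K^{V}$ we put
\[
Q(y)=|\{v:y_{v}=\bar{o}_{v}\}|\pmod 2.
\]
The signs form an \emph{orientation}, and the system is \emph{oriented}, if $Q$ vanishes on $L$.
\end{definition}

We have $Q(y+y')=Q(y)+Q(y')+\ip{y}{y'}$, so $Q$ is linear on $L$. Reversing the sign of $v$ adds $\ip{y}{x_{v}}$ to $Q(y)$.

A \textit{transversal} $P$ on $W\subseteq V$ consists of one nonzero element of $K_{v}$ for each $v\in W$. Its \textit{nullity} is $\nu(P)=\dim(L\cap\spn P)$. It is \textit{independent} if $\nu(P)=0$, and an independent transversal on all of $V$ is a \textit{frame}. Let $L/P$ be the projection of $L\cap P^{\perp}$ to $K^{V-W}$, and define
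\[
\Sigma/P=(L/P,\ f+\nu(P)).
\]
If there are signs, the remaining vertices keep them.

\begin{lemma}
\label{minor}
(a) $\Sigma/P$ is a system. If $P$ and $P'$ are transversals on disjoint sets then $(\Sigma/P)/P'=\Sigma/(P\cup P')$.

(b) An independent transversal on $W$ extends to a frame. The extension may be required to avoid one prescribed element of $K_{v}$ for each $v\notin W$.
\end{lemma}

\begin{proof}
(a) The $W$-part of an element of $P^{\perp}$ lies in $\spn P$. So the projection of $L\cap P^{\perp}$ preserves the form and has kernel $L\cap\spn P$. As $L\cap P^{\perp}=(L+\spn P)^{\perp}$ has dimension $|V|-|W|+\nu(P)$, the image is Lagrangian. Clearly $(L/P)/P'=L/(P\cup P')$. The projection maps $L\cap\spn(P\cup P')$ onto $(L/P)\cap\spn P'$ with the same kernel, so the nullities add.

(b) Let $P$ be independent and $v\notin W$. At most one nonzero $q\in K_{v}$ has $(q+\spn P)\cap L\neq\emptyset$, since two would give non-orthogonal elements of $L$. Either of two other elements may therefore be adjoined to $P$.
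\end{proof}

Let $G$ be a marked graph with $f$ free loops. Call its looped vertices negative and the others positive. The mark of $v$ names the three nonzero elements of $K_{v}$ according to the following table.
\begin{equation}
\begin{array}{c|cccccc}
\text{mark} & \text{none} & r & c & cr & u & ur\\\hline
\varphi_{v} & x_{v} & x_{v} & o_{v} & \bar{o}_{v} & \bar{o}_{v} & o_{v}\\
\chi_{v} & o_{v} & \bar{o}_{v} & x_{v} & x_{v} & o_{v} & \bar{o}_{v}\\
\psi_{v} & \bar{o}_{v} & o_{v} & \bar{o}_{v} & o_{v} & x_{v} & x_{v}
\end{array}
\label{table}
\end{equation}
The vectors
\[
g_{v}=\chi_{v}+\sum_{w\in N(v)}\varphi_{w}
\]
are pairwise orthogonal, and $\ip{g_{v}}{\varphi_{w}}=1$ if and only if $v=w$. Hence they span a Lagrangian $L(G)$ with frame $\varphi=\{\varphi_{v}\}$, and
\begin{equation}
y=\sum_{v}\ip{y}{\varphi_{v}}\,g_{v}\qquad\text{for all }y\in L(G).
\label{coord}
\end{equation}
We write $\Sigma(G)$ for the signed system $(L(G),f)$.

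\begin{proposition}
\label{dict}
(a) This construction is a bijection between marked graphs on $V$ and signed systems on $V$ with a chosen frame.

(b) $\Sigma(G-W)=\Sigma(G)/\{\varphi_{v}:v\in W\}$.

(c) $G^{v}$ and $G^{vw}$ have the same signed system as $G$. The frame of $G^{v}$ has $\psi_{v}$ in place of $\varphi_{v}$, and the frame of $G^{vw}$ has $\chi_{v},\chi_{w}$ in place of $\varphi_{v},\varphi_{w}$.

(d) Two marked graphs have the same $r$-simplification if and only if they have the same unsigned system and the same frame.

(e) $G$ is singly marked if and only if $\Sigma(G)$ is oriented and $\varphi$ avoids every $\bar{o}_{v}$.
\end{proposition}

\begin{proof}
(a) For any frame $\varphi$, the map $y\mapsto(\ip{y}{\varphi_{v}})_{v}$ is an isomorphism $L\rightarrow GF(2)^{V}$. The preimages of the unit vectors have the form of the $g_{v}$, and their orthogonality says that adjacency is symmetric. Each of the six orderings of $K_{v}-\{0\}$ appears once in (\ref{table}), so the marks are determined.

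(b) By (\ref{coord}), the elements of $L(G)$ orthogonal to these $\varphi_{v}$ are spanned by the $g_{w}$ with $w\notin W$.

(c) By (\ref{table}), complementation at $v$ exchanges $\varphi_{v}$ with $\psi_{v}$, and $\chi_{w}$ with $\psi_{w}$ for $w\in N(v)$. The generators for $G^{v}$ are therefore $g_{w}+g_{v}$ for $w\in N(v)$, and $g_{w}$ otherwise. Three applications give the statement about $G^{vw}$.

(d) Toggling both the sign of $v$ and the letter $r$ leaves $\varphi_{v},\chi_{v},\psi_{v}$ unchanged as elements of $K_{v}$. Now use (a).

(e) $G$ is singly marked if and only if $\psi_{v}=\bar{o}_{v}$ for all $v$. If $\varphi$ avoids every $\bar{o}_{v}$ then $Q(g_{v})=Q(\chi_{v})$, which is 0 exactly when $\psi_{v}=\bar{o}_{v}$.
\end{proof}

\begin{lemma}
\label{frames}
Let $\varphi$ and $\varphi'$ be frames of the same signed system. Then $\varphi$ can be changed into $\varphi'$ by steps of two kinds: complementation at a vertex $v$ with $\psi_{v}=\varphi'_{v}$, and pivoting at neighbors $v,w$ with $\chi_{v}=\varphi'_{v}$ and $\chi_{w}=\varphi'_{w}$. Here $\chi$ and $\psi$ refer to the current graph. If the graphs of $\varphi$ and $\varphi'$ are singly marked, only pivots occur.
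\end{lemma}

\begin{proof}
Let $W\neq\emptyset$ be the set of vertices where the frames differ. If no step of the first kind is available then $\varphi'_{v}=\chi_{v}$ for all $v\in W$. Take $v\in W$. Since $g_{v}\notin\spn\varphi'$, it has a neighbor $w\in W$, and a step of the second kind is available. Either step makes $W$ smaller.

If both graphs are singly marked then $\psi_{v}=\bar{o}_{v}\neq\varphi'_{v}$, so the step is a pivot. Its result is singly marked by Proposition \ref{dict} (e).
\end{proof}

Thus two marked graphs are locally equivalent if and only if they have the same signed system, and Theorem \ref{main} (c) is proved.

\section{Reidemeister equivalence of systems}

For three distinct vertices $1,2,3$ define a linear map $\tau$ of $K^{V}$ by
\[
\tau(y)=y+\ip{y}{x_{1}}(x_{2}+x_{3})+\ip{y}{x_{2}}(x_{1}+x_{3})+\ip{y}{x_{3}}(x_{1}+x_{2}).
\]
It is an involution that fixes every $x_{v}$ and acts only on $K^{\{1,2,3\}}$. Checking on the basis $\{o_{i},x_{i}\}$ shows that it preserves the bilinear form, and also $Q$ for every choice of signs.

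\begin{definition}
A \emph{face} of $\Sigma=(L,f)$ on $W$ is a vector $t=\sum_{v\in W}t_{v}\in L$ such that $1\leq|W|\leq3$, each $t_{v}$ is $a_{v}$ or $b_{v}$, and both letters occur if $|W|>1$. It is a \emph{kink}, \emph{bigon} or \emph{triangle} according as $|W|$ is 1, 2 or 3. The \emph{move} at a kink or bigon replaces $\Sigma$ with $\Sigma/X_{W}$. The move at a triangle replaces $\Sigma$ with $(\tau L,f)$.
\end{definition}

A triangle satisfies $\tau(t)=t$, so the inverse of a triangle move is a triangle move. If $t$ is a kink then $L=L'\oplus\spn\{t\}$, and the move gives $(L',f)$. If $t$ is a bigon on $\{v,w\}$ then $x_{v},x_{w}\notin L$, so the move changes $f$ only when $x_{v}+x_{w}\in L$. We call such a bigon \textit{degenerate}. In that case $L=L'\oplus Z$, where
\[
Z=\{0,\ a_{v}+b_{w},\ b_{v}+a_{w},\ x_{v}+x_{w}\},
\]
and the move gives $(L',f+1)$. A bigon has $Q(t)=0$ if and only if its vertices have opposite signs. In particular, $Z$ has only one orientation up to isomorphism.

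A \textit{path} is a sequence of systems related by moves, inverse moves and isomorphisms. In a \textit{signed path} all the systems are signed, surviving vertices keep their signs at each step, and $Q(t)=0$ for each face $t$ that is used. An \textit{oriented path} is a signed path of oriented systems.

\begin{lemma}
\label{commute}
Let $\Sigma'$ be the result of the move at a face $t$ of $\Sigma$ on $W$. Let $V'$ be its vertex set, and let $Y\subseteq V$.

(a) If $Y\cap W=\emptyset$ then $t$ is a face of $\Sigma/X_{Y}$, and the move there gives $\Sigma'/X_{Y}$.

(b) If $|Y\cap W|=2$ then $\Sigma/X_{Y}=\Sigma'/X_{Y\cap V'}$.
\end{lemma}

\begin{proof}
In (a), $t$ lies in $L\cap X_{Y}^{\perp}$ and is its own projection. For kinks and bigons the remaining assertions follow from Lemma \ref{minor} (a).

For a triangle, $\tau$ preserves $X_{Y}^{\perp}$ and fixes $\spn X_{Y}$ pointwise, so $X_{Y}$ has the same nullity in $L$ and $\tau L$. In case (a), $\tau$ commutes with the projection to $K^{V-Y}$. In case (b), say $Y\cap W=\{2,3\}$. For $y\in X_{Y}^{\perp}$ we have $\tau(y)=y+\ip{y}{x_{1}}(x_{2}+x_{3})$, which has the same projection as $y$.
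\end{proof}

\begin{lemma}
\label{orient}
(a) Every system has an orientation.

(b) An orientation of $\Sigma$ restricts to an orientation of each $\Sigma/X_{Y}$.

(c) Given a path, every orientation of its first system extends to make it an oriented path.
\end{lemma}

\begin{proof}
(a) Choose any signs. The linear function $Q|_{L}$ vanishes on $L\cap\spn X_{V}=L\cap X_{V}^{\perp}$, so it is a sum of some of the functions $\ip{\cdot}{x_{v}}$. Reverse the signs of these vertices.

(b) The components discarded in the projection are $0$ or $x_{v}$, and do not contribute to $Q$.

(c) By (b) and the invariance of $Q$ under $\tau$, we need only extend an orientation from $\Sigma/X_{W}$ to $\Sigma$, where $t$ is a kink or bigon on $W$. Choose signs on $W$ with $Q(t)=0$. Then $Q$ vanishes on $(L\cap X_{W}^{\perp})+\spn\{t\}$. For a kink this space is $L$. For a bigon on $\{v,w\}$ it is $L\cap(x_{v}+x_{w})^{\perp}$, so $Q|_{L}$ is either zero or $\ip{\cdot}{x_{v}+x_{w}}$. In the second case reverse both signs.
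\end{proof}

The next proof uses the parity projection of \cite{M}. Krylov and Manturov \cite{KM} used parity for a similar purpose, to keep a sequence of moves among diagrams with orientable atoms.

\begin{theorem}
\label{parity}
Two oriented systems that are joined by a signed path are joined by an oriented path.
\end{theorem}

\begin{proof}
Let $\Sigma_{0},\ldots,\Sigma_{k}$ be the underlying unsigned path. Suppose it is made into a signed path in two ways, and let $Y_{i}$ be the set of vertices of $\Sigma_{i}$ where the signs disagree. If a face $t$ of $\Sigma_{i}$ on $W$ is used, the two values of $Q(t)$ are both zero and differ by $|Y_{i}\cap W|$. So $|Y_{i}\cap W|$ is 0 or 2. By Lemma \ref{commute} the systems $\Sigma_{i}/X_{Y_{i}}$ form a path, which we call the projection defined by the two signings. By Lemma \ref{orient} (b), any orientation of the original path restricts to an orientation of the projection.

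Let $\epsilon$ be the given signing. Lemma \ref{orient} (c) provides an orientation $\epsilon'$ of the path that agrees with $\epsilon$ on $\Sigma_{0}$, and an orientation $\epsilon''$ that agrees with $\epsilon$ on $\Sigma_{k}$. Let $Y$ and $Y'$ be the sets where $\epsilon'\neq\epsilon''$ in $\Sigma_{0}$ and $\Sigma_{k}$ respectively. Write $\sim$ for the existence of an oriented path. The projections defined by $(\epsilon,\epsilon')$, $(\epsilon',\epsilon'')$ and $(\epsilon,\epsilon'')$ give, in this order, the three relations $\sim$ in
\[
(\Sigma_{0},\epsilon')\sim(\Sigma_{k}/X_{Y'},\epsilon')\sim(\Sigma_{0}/X_{Y},\epsilon')=(\Sigma_{0}/X_{Y},\epsilon'')\sim(\Sigma_{k},\epsilon'').
\]
The two ends are the given oriented systems.
\end{proof}

The graph moves of Section 4 include only special triangle moves, so we need a way to obtain the others. Say that a triangle move of an oriented system \textit{reduces to} a second one if it can be carried out by an oriented path consisting of the second move, isomorphisms, and insertions and removals of nondegenerate bigons. This relation is transitive. Part (c) below is an algebraic form of a familiar argument about the third Reidemeister move \cite{O,P}.

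\begin{lemma}
\label{triangle}
Let $t=t_{1}+t_{2}+t_{3}$ be a triangle of an oriented system $\Sigma=(L,f)$, on $W=\{1,2,3\}$.

(a) Suppose $\Sigma$ results from removing a nondegenerate bigon from an oriented system $\Sigma_{1}$, and $t$ is also a triangle of $\Sigma_{1}$. Then the move at $t$ in $\Sigma$ reduces to the move at $t$ in $\Sigma_{1}$.

(b) The move at $t$ reduces to the move at $t$ in a system $(L_{1},f)$ with $L_{1}\cap K^{W}=\{0,t\}$.

(c) The move at $t$ reduces to a move at a triangle $\bar{t}_{1}+\bar{t}_{2}+p$, where $p$ belongs to a new vertex and has the letter opposite to that of $t_{3}$. The vertices 1 and 2 keep their signs.
\end{lemma}

\begin{proof}
(a) The bigon is fixed by $\tau$. Insert it, move at $t$, and remove it. Lemma \ref{commute} (a) identifies the result as $(\tau L,f)$.

For (b) and (c), take new vertices $z,z'$ with smoothings $p\in K_{z}$ and $p'\in K_{z'}$ of opposite letters. For $y\in K^{V}$ let $L^{y}$ be spanned by
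\[
p+p',\qquad p+y,\qquad\text{and}\qquad\ell+\ip{\ell}{y}(x_{z}+x_{z'})\quad(\ell\in L).
\]
These vectors are pairwise orthogonal and span a space of dimension $|V|+2$, so $L^{y}$ is Lagrangian. Inspecting the components at $z$ and $z'$ shows that $p+p'$ is a nondegenerate bigon, that $L^{y}/X_{\{z,z'\}}=L$, and that $L^{y}\cap K^{V}=L\cap y^{\perp}$. Orient $L^{y}$ using Lemma \ref{orient} (c).

(b) If $\ell\in L\cap K^{W}$ is neither $0$ nor $t$, choose $y$ with $\ip{t}{y}=0$ and $\ip{\ell}{y}=1$. Then $L^{y}\cap K^{W}$ contains $t$ and is smaller than $L\cap K^{W}$. Apply (a) and repeat.

(c) Take $y=\bar{t}_{1}+\bar{t}_{2}$, and give $p'$ the letter of $t_{3}$. Then $t'=y+p$ is a triangle of $L^{y}$ on $\{1,2,z\}$; let $\tau'$ be its map. As $\ip{t}{y}=0$, we have $t\in L^{y}$. Hence $\tau'L^{y}$ contains the bigon $\tau'(t)+t'=t_{3}+p$. This bigon is nondegenerate, because $x_{3}+x_{z}$ is fixed by $\tau'$ and is not orthogonal to $p+p'$. Let $L^{\ast}$ be the result of removing it. We claim that $L^{\ast}$ is $\tau L$, with vertex 3 renamed $z'$.

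First, $\tau'(y+p')=t_{1}+t_{2}+p'$ lies in $L^{\ast}$, and it is the renamed $\tau(t)$. Next let $\ell\in L$ have $\ip{\ell}{x_{3}}=0$, so that $\ell_{3}=ex_{3}$ with $e\in GF(2)$. Put $c_{i}=\ip{\ell}{x_{i}}$. From $\ip{\ell}{t}=0$ we get $\ip{\ell}{y}=e+c_{1}+c_{2}$. So $\tau'L^{y}$ contains
\[
\ell+(e+c_{1}+c_{2})(x_{z}+x_{z'})+c_{1}(x_{2}+x_{z})+c_{2}(x_{1}+x_{z}).
\]
This vector is orthogonal to $x_{3}$ and $x_{z}$. Discarding its components at 3 and $z$ leaves
\[
(\ell-\ell_{3})+c_{2}x_{1}+c_{1}x_{2}+(e+c_{1}+c_{2})x_{z'},
\]
which is the renamed $\tau(\ell)$. Such vectors $\ell$ span $L$ together with $t$, so the claim follows by comparing dimensions.

Finally, $Q$ vanishes on both $t_{1}+t_{2}+t_{3}$ and $t_{1}+t_{2}+p'$. Since $t_{3}$ and $p'$ have the same letter, 3 and $z'$ have the same sign.
\end{proof}

\section{Marked graphs and graph-links}

We first recall the moves of \cite{T2,T4}.

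\begin{definition}
\label{marked}
The \emph{Reidemeister moves} on marked graphs are the following operations and their inverses.

$\Omega.1$. Delete an isolated vertex, looped or not, that is unmarked or marked $u$.

$\Omega.2$. Let $v$ be looped, and let $w$ be unlooped and unmarked. Call them \emph{twins} if $N(v)-\{w\}=N(w)-\{v\}$.

\begin{enumerate}
\item[(a)] If $v$ is unmarked and $v,w$ are twins, pass to $G-v-w$.

\item[(b)] If $v$ is marked $c$, $N(w)=\{v\}$ and $z\in N(v)-\{w\}$, pass to $G^{vz}-v-w$.

\item[(c)] If $v$ is marked $c$, $v,w$ are adjacent twins and $z\in N(v)-\{w\}$, pass to $G^{vz}-v-w$.

\item[(d)] If $v$ is marked $c$, $N(v)=\{w\}$ and $N(w)=\{v\}$, replace $v$ and $w$ by a free loop.
\end{enumerate}

$\Omega.3$. Suppose three unmarked vertices are mutually adjacent, one or two of them are looped, and every other vertex has an even number of neighbors among them. Delete the three edges joining them.

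\emph{Reidemeister equivalence} is generated by these moves and marked local complementation.
\end{definition}

The adjacency of $v$ and $w$ in $\Omega.2$ (c) is not spelled out in \cite{T4}, but the invariance of the reduced bracket requires it. Without it, the path $v,z,w$ with $z$ unlooped and unmarked would be equivalent to a single vertex marked $c$. Their reduced brackets are $2A+A^{-1}-A^{-5}$ and $A+A^{-1}$.

\begin{proposition}
\label{markedpaths}
(a) If $G$ and $G'$ are Reidemeister equivalent, then $\Sigma(G)$ and $\Sigma(G')$ are joined by a signed path.

(b) If $G$ and $G'$ are singly marked and their systems are joined by an oriented path, then they are related by marked pivots and Reidemeister moves through singly marked graphs.
\end{proposition}

\begin{proof}
(a) In $\Omega.1$, $g_{v}=o_{v}$ is a kink. In each case of $\Omega.2$, one of $g_{w}$ and $g_{v}+g_{w}$ equals $o_{v}+o_{w}$ or $\bar{o}_{v}+\bar{o}_{w}$, which is a bigon with $Q=0$. In cases (a), (b) and (c), the vertices $v,w$ are deleted from a graph whose frame contains $x_{v}$ and $x_{w}$, so Proposition \ref{dict} (b) applies. In case (d), $g_{v}$ and $g_{w}$ span $Z$.

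In $\Omega.3$, $g_{1}+g_{2}+g_{3}=o_{1}+o_{2}+o_{3}$ is a triangle with $Q=0$. The map $\tau$ adds $\varphi_{j}+\varphi_{k}$ to $g_{i}$ for $\{i,j,k\}=\{1,2,3\}$, and fixes the other generators. So it toggles the three edges.

(b) Every oriented system has a frame avoiding all $\bar{o}_{v}$. The graphs of such frames are singly marked, and any two are related by pivots (Lemma \ref{frames}). It is therefore enough to realize each move in one such frame, which we choose using Lemma \ref{minor} (b).

For a kink or nondegenerate bigon $t$ on $W$, choose a frame containing $X_{W}$. The vertices of $W$ are unmarked, and $t=\sum_{v\in W}g_{v}$ by (\ref{coord}). So $W$ is an isolated vertex or a pair of twins with opposite signs, and the move is $\Omega.1$ or $\Omega.2$ (a). For a degenerate bigon with $v$ negative and $w$ positive, choose a frame containing $o_{v}$ and $x_{w}$. Then $g_{v}=x_{v}+x_{w}$ and $g_{w}=o_{v}+o_{w}$, and the move is $\Omega.2$ (d).

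Let $t$ be a triangle. Since $Q(t)=0$, the number of $i$ with $t_{i}=\bar{o}_{i}$ is 0 or 2. If it is 2, number those vertices 1 and 2 and apply Lemma \ref{triangle} (c). Thus we may assume $t=o_{1}+o_{2}+o_{3}$. By Lemma \ref{triangle} (b) we may also assume that $X_{W}$ is independent, and choose a frame containing it. The three vertices are unmarked, their signs are not all equal, and $g_{1}+g_{2}+g_{3}=\chi_{1}+\chi_{2}+\chi_{3}$. This equation says that every vertex has an even number of neighbors in $W$. In particular $W$ spans three non-loop edges or none, and the move is $\Omega.3$ or its inverse.
\end{proof}

A \textit{labeled graph} $H$ is a simple graph with a label $(m_{v},\alpha_{v})\in\{0,1\}\times\{+,-\}$ at each vertex. We call $m_{v}$ the \textit{framing}, and write $M$ for the adjacency matrix with the framings on the diagonal. The graph $mark(H)$ has the same adjacencies as $H$. The labels $(0,+)$, $(0,-)$, $(1,+)$, $(1,-)$ become, respectively, looped $u$, unlooped $u$, unlooped $c$ and looped $c$. By (\ref{table}),
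\[
\varphi_{v}=a_{v}\text{ if }\alpha_{v}=+,\qquad\varphi_{v}=b_{v}\text{ if }\alpha_{v}=-,\qquad\chi_{v}=x_{v}\iff m_{v}=1.
\]
So labeled graphs correspond bijectively to unsigned systems $(L,0)$ with a frame avoiding every $x_{v}$. We write $L(H)$ for $L(mark(H))$.

\begin{definition}
\cite{IM1} A \emph{graph-link} is a class of labeled graphs under the following operations and their inverses. Here $H^{v}$ denotes simple local complementation.

$\Omega_{g}1$. Delete an isolated vertex of framing 0.

$\Omega_{g}2$. Delete twins $v,w$ with $\alpha_{v}=-\alpha_{w}$, provided they are nonadjacent and both of framing 0, or adjacent and both of framing 1.

$\Omega_{g}3$. Suppose $1,2,3$ are labeled $(0,-)$, $N(3)=\{1,2\}$, and $1,2$ are nonadjacent. Put $N_{i}=N(i)-\{3\}$ for $i=1,2$. Relabel 1 and 2 with $(0,+)$, and give $1,2,3$ the neighborhoods $N_{2}$, $N_{1}$, $N_{1}\triangle N_{2}$.

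$\Omega_{g}4$. For adjacent $v,w$ of framing 0, pass to $((H^{v})^{w})^{v}$ and reverse $\alpha_{v}$ and $\alpha_{w}$.

$\Omega_{g}4'$. For $v$ of framing 1, pass to $H^{v}$, reverse $\alpha_{v}$, and toggle the framings on $N(v)$.
\end{definition}

Relative to \cite{IM1}, we have exchanged the names of two vertices in the outcomes of $\Omega_{g}3$ and $\Omega_{g}4$. This changes nothing up to isomorphism, and it lets each vertex keep its sign in the next definition.

\begin{definition}
\label{orlink}
An \emph{orientation} of a labeled graph is a choice of signs $\epsilon_{v}=(-1)^{s_{v}}\alpha_{v}$, where $s$ is a solution over $GF(2)$ of
\[
(M+I)s=\operatorname{diag}(M+I).
\]
An \emph{oriented graph-link} is a class of oriented labeled graphs under the operations above, with surviving vertices keeping their signs $\epsilon_{v}$.
\end{definition}

These are exactly the orientations of $L(H)$. Indeed, for any signs we have $s_{v}=Q(\varphi_{v})$, and hence
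\[
Q(g_{v})=(1+m_{v})(1+s_{v})+\sum_{w\in N(v)}s_{w}=(M+I)_{vv}+((M+I)s)_{v}.
\]

\begin{proposition}
\label{labeledpaths}
(a) If $H$ and $H'$ define the same graph-link, their systems are joined by a path. The same holds for oriented graph-links and oriented paths.

(b) If the systems of two oriented labeled graphs are joined by an oriented path, the graphs define the same oriented graph-link.
\end{proposition}

\begin{proof}
We first note that a bigon $t=t_{v}+t_{w}$ satisfies
\begin{equation}
\Sigma/\{\bar{t}_{v},\bar{t}_{w}\}=\Sigma/\{x_{v},x_{w}\}.
\label{bigon}
\end{equation}
To see this, consider the isometry $y\mapsto y+\ip{y}{t_{v}}t_{v}+\ip{y}{t_{w}}t_{w}$. It exchanges the two transversals and affects no other vertex. It preserves $L$, because on $L$ it is $y\mapsto y+\ip{y}{t_{v}}t$.

(a) The operations $\Omega_{g}4'$ and $\Omega_{g}4$ are a marked local complementation and a marked pivot, followed by $r$-simplification; see \cite[Lemma 8]{T4} for the marks after a pivot. So they preserve $L(H)$. In $\Omega_{g}1$, $g_{v}$ is a kink. In $\Omega_{g}2$, $g_{v}+g_{w}=\bar{\varphi}_{v}+\bar{\varphi}_{w}$ is a bigon, and (\ref{bigon}) shows that deleting $v,w$ is the move there.

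In $\Omega_{g}3$, let $g'_{v}$ be the generators for the resulting graph $H'$. The triangle $t=g_{3}=b_{1}+b_{2}+a_{3}$ equals $g'_{1}+g'_{2}+g'_{3}$. We calculate
\[
\tau(a_{1}+b_{3})=t+b_{2},\qquad\tau(b_{1})=t+a_{2}+b_{3},
\]
and likewise with 1 and 2 exchanged. Consequently $\tau(g_{1})=t+g'_{2}$, $\tau(g_{2})=t+g'_{1}$, and $\tau(g_{z})\in\{g'_{z},g'_{z}+t\}$ for $z\notin\{1,2,3\}$. Thus $\tau L(H)=L(H')$.

(b) Replace each $(L,f)$ in the path with $(L\oplus Z^{\oplus f},0)$, orienting each copy of $Z$. Degenerate bigon moves become isomorphisms, and the other moves remain moves. So we may assume $f=0$ throughout.

Apply Lemma \ref{frames} to two frames that avoid every $x_{v}$. All the intermediate frames avoid them too. A step of the first kind has $\chi_{v}=x_{v}$ and is $\Omega_{g}4'$. A step of the second kind has $\chi_{v}\neq x_{v}$ and $\chi_{w}\neq x_{w}$, and is $\Omega_{g}4$. So it suffices to realize each move in one frame avoiding every $x_{v}$.

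For a kink $t$ choose a frame containing $\bar{t}$. Then $t=g_{v}$, and the move is $\Omega_{g}1$. For a nondegenerate bigon, (\ref{bigon}) lets us choose a frame containing $\bar{t}_{v}$ and $\bar{t}_{w}$. Then $\alpha_{v}=-\alpha_{w}$ and $t=g_{v}+g_{w}$, so $v,w$ are twins. If they are nonadjacent then $t=\chi_{v}+\chi_{w}$ and both framings are 0. If they are adjacent then $t=\psi_{v}+\psi_{w}$ and both framings are 1. The move is $\Omega_{g}2$.

For a triangle, Lemma \ref{triangle} (c) lets us assume that the letter $b$ occurs twice, say $t=b_{1}+b_{2}+a_{3}$. By Lemma \ref{triangle} (b) we may choose a frame containing $b_{1},b_{2},b_{3}$. Then $t=g_{3}$, so 3 is labeled $(0,-)$, $N(3)=\{1,2\}$, and $\alpha_{1}=\alpha_{2}=-$.

It remains to make 1 and 2 nonadjacent and of framing 0. For $S\subseteq\{1,2\}$, use $\Omega_{g}2$ to adjoin adjacent twins $z,z'$ of framing 1 whose other neighbors are the elements of $S$, and extend the orientation. This leaves $g_{3}=t$ unchanged, so Lemma \ref{triangle} (a) applies. Now $\Omega_{g}4'$ at $z$ toggles the framings on $S$, and toggles the adjacency of 1 and 2 if $S=\{1,2\}$. It does not affect $\alpha_{1}$, $\alpha_{2}$ or vertex 3. Using $S=\{1,2\}$, $\{1\}$ and $\{2\}$ as needed, we reach a graph in which the move at $t$ is $\Omega_{g}3$.
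\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (c) was proved in Section 2.

(a) By Proposition \ref{dict} and Lemma \ref{frames}, marked graphs with the same unsigned system are equivalent under marked local complementation and $r$-simplification.

Suppose $mark(H)$ and $mark(H')$ are equivalent. By Propositions \ref{markedpaths} (a) and \ref{dict} (d), their unsigned systems are joined by a path. Orient it using Lemma \ref{orient}. Proposition \ref{labeledpaths} (b) then shows that $H$ and $H'$ define the same graph-link. The other implication is Traldi's theorem. It also follows by orienting the path of Proposition \ref{labeledpaths} (a) and applying Proposition \ref{markedpaths} (b).

Given any marked graph, use the inverse of $\Omega.2$ (d) to eliminate its free loops, and then pass to a frame avoiding every $x_{v}$. The $r$-simplification of the result has the form $mark(H)$.

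The one-vertex graphs labeled $(1,+)$ and $(1,-)$ are related by $\Omega_{g}4'$. Their marked graphs both have bracket $A+B$, but their writhes are $1$ and $-1$. So their Jones polynomials differ, and they are not Reidemeister equivalent \cite[Theorem 24]{T4}.

(b) If $\Sigma(G)=(L,f)$, let $\Lambda(G)$ be the class of any oriented labeled graph with oriented system $(L\oplus Z^{\oplus f},0)$. This system is joined to $\Sigma(G)$ by an oriented path. By Proposition \ref{labeledpaths}, $\Lambda$ is well defined, and (i) holds exactly when $\Sigma(G)$ and $\Sigma(G')$ are joined by an oriented path. Every oriented system belongs to a singly marked graph, so $\Lambda$ is onto.

Proposition \ref{markedpaths} (b) shows that (i) implies (ii), and clearly (ii) implies (iii). If (iii) holds then Proposition \ref{markedpaths} (a) gives a signed path, and Theorem \ref{parity} gives an oriented one. Hence (i) holds.
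\end{proof}

The \textit{number of components} $1+f+\nu(X_{V})$ is unchanged by moves. When it is 1, the orientation is unique, and the frame $X_{V}$ can be used throughout the proof of Proposition \ref{markedpaths} (b). All the graphs are then unmarked, and we recover Ilyutko's theorem \cite{I}.

\section{Recursion}

A \textit{state} $S$ is a transversal on $V$ consisting of smoothings. Let $a(S)$ and $b(S)$ be the numbers of each kind, and define
\[
[\Sigma]=\sum_{S}A^{a(S)}B^{b(S)}d^{\,f+\nu(S)}.
\]
For a marked graph, $\sum y_{v}g_{v}$ lies in $\spn S$ if and only if each vertex satisfies
\[
y_{v}=0,\qquad\sum_{w\in N(v)}y_{w}=0\qquad\text{or}\qquad y_{v}+\sum_{w\in N(v)}y_{w}=0,
\]
according as $S$ contains $\varphi_{v}$, $\chi_{v}$ or $\psi_{v}$. So $\nu(S)$ is the nullity of the adjacency matrix after deleting the vertices of the first kind and giving the other two kinds diagonal entries 0 and 1. By (\ref{table}) this is the matrix $\mathcal{A}(G)_{T}$ of \cite[Definition 16]{T4}, for $T=\{v:b_{v}\in S\}$. Hence $[\Sigma(G)]=[G]$.

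Lemma \ref{minor} (a) gives, at every vertex,
\begin{equation}
[\Sigma]=A[\Sigma/\{a_{v}\}]+B[\Sigma/\{b_{v}\}].
\label{rec}
\end{equation}
This is the recursion of \cite[Theorem 1]{T4} in the form used by Bouchet \cite{B3}. Its advantage is that locally equivalent terms are visibly equal. They can be collected, as equal minors are collected for the Tutte polynomial in \cite{SIT}.

\begin{proposition}
\label{cut}
Let $W\subseteq V=V(G)$, and let $k$ be the rank of the $W\times(V-W)$ submatrix of the adjacency matrix of $G$. As $P$ ranges over the transversals on $W$, the Lagrangian $L(G)/P$ takes at most $\prod_{i=1}^{k}(2^{i}+1)$ values.
\end{proposition}

\begin{proof}
Let $L_{0}=L(G)\cap K^{V-W}$. A vector $\sum y_{v}g_{v}$ lies in $L_{0}$ exactly when $y$ vanishes on $W$ and is annihilated by the submatrix. So $\dim L_{0}=|V-W|-k$. Each $L(G)/P$ contains $L_{0}$, and is therefore determined by a Lagrangian of the $2k$-dimensional symplectic space $(L_{0}^{\perp}\cap K^{V-W})/L_{0}$. Such a space has $\prod_{i=1}^{k}(2^{i}+1)$ Lagrangians.
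\end{proof}

For $k=1$ the bound is three, the number of coefficients in the composition formula of \cite[Theorem 32]{T4}.

\medskip

\begin{proof}[Proof of Theorem \ref{fast} (a)]
Apply (\ref{rec}) to the vertices in a fixed order. After each vertex, move the factors $d^{f}$ into the coefficients, and collect equal Lagrangians by sorting their reduced echelon bases. The coefficients have polynomial size. When $m$ vertices remain we have $k\leq m$, so the number of terms is at most
\[
\min\{2^{n-m},\ 3\cdot2^{m(m+1)/2}\}.
\]
The first quantity is $O(2^{n-\sqrt{2n}})$ if $m\geq\sqrt{2n}-2$, and the second is $O(2^{n-\sqrt{2n}})$ otherwise.
\end{proof}

For diagrams we trace circuits and collect terms that use the same edges. The plan of bounding such a calculation by local restrictions on subsets comes from Bj\"{o}rklund, Husfeldt, Kaski and Koivisto \cite{BHKK}. We use two known results.

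\begin{enumerate}
\item A connected simple graph with $N$ vertices and minimum degree at least 4 has a spanning tree with at least $2N/5$ leaves \cite{GW,KW}.

\item Suppose each of the events $E_{i}$ is determined by a subset of a family of independent random variables, and each variable lies in at most two of the subsets. Then $\Pr(\bigcap E_{i})\leq\prod\Pr(E_{i})^{1/2}$ \cite{F}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{fast} (b)]
A \textit{transition} at a vertex of a 4-regular graph is a division of its four half-edges into two pairs. In the universe graph of $D$, give the two smoothings weights $A$ and $B$, and give the straight transition weight 0. Then $d[D]$ is the sum, over all choices of transitions, of the product of the weights times a factor $d$ for each circuit or free loop.

We first make the graph simple. A vertex with a loop can be removed by joining its other two half-edges. This contributes the factor $dw_{1}+w_{2}+w_{3}$, where $w_{1}$ is the weight of the transition that closes the loop and $w_{2},w_{3}$ are the other weights. Two vertices joined by two parallel edges can be \textit{merged} into one vertex carrying their four other half-edges. Each of the nine pairs of transitions induces a transition at the new vertex, and contributes the product of its weights to the new weight, multiplied by $d$ if it closes the two edges into a circuit.

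Repeat these operations as long as possible. The sum is multiplicative over components, so we may assume that a connected simple graph remains. Suppose it has $N$ vertices, of which $s$ are merged. Then $N+s\leq n$, and the straight transition still has weight 0 at each unmerged vertex.

Order and direct the edges arbitrarily. Each circuit partition can be traced in exactly one way by following the circuit through the first edge, then the circuit through the first unused edge, and so on. A \textit{position} $(F,h_{0},h)$ records the set $F$ of edges traced, the initial half-edge $h_{0}$ of the current circuit, and the last half-edge $h$ reached. A step pairs $h$ with another half-edge at the same vertex. That half-edge either belongs to an unused edge, which is then traced, or is $h_{0}$. In the latter case we multiply by $d$ and begin the next circuit, if edges remain.

We multiply by the weight of a transition when the first of its two pairs is formed. The half-edges already paired are those of $F$ other than $h_{0}$ and $h$, so the available steps and their factors depend only on the position. We can therefore calculate the sum in order of increasing $|F|$, keeping one polynomial for each position reached and omitting steps of weight 0.

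It remains to count these positions. Fix $h_{0}$ and $h$. At every vertex other than their two vertices, $F$ has even degree; and if that vertex is unmerged, the half-edges of $F$ there do not form exactly one straight pair. There are at most two possibilities for the set of vertices of odd degree. Fix one, and choose a spanning tree with at least $2N/5$ leaves. Then $F$ is determined by its intersection with the $N+1$ edges outside the tree.

Choose this intersection uniformly at random. At least $2N/5-s-2$ leaves are unmerged and not incident with $h_{0}$ or $h$. At such a leaf, the three non-tree edges determine one of the eight even subsets of its half-edges, and two of these are forbidden. Each edge is incident with at most two leaves. By the second result quoted above, the number of sets $F$ is at most
\[
2\cdot2^{N+1}\left(\tfrac{3}{4}\right)^{N/5-s/2-1}=O\left(24^{N/5}\left(\tfrac{4}{3}\right)^{s/2}\right)=O(24^{n/5}).
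\]
There are $O(n^{2})$ choices of $h_{0}$ and $h$, so the bound follows.
\end{proof}

The last proof combines covering codes, as in \cite{D}, with Williams' reduction of pairwise constraints to matrix multiplication \cite{W}. The linear side condition is handled by separating large and small classes, as for vertex-weighted triangles in \cite{VW}.

\medskip

\begin{proof}[Proof of Theorem \ref{fast} (c)]
Let $|d|=2^{j}$ and $\Gamma=GF(2)^{2j}$. Let $q(\gamma)=\gamma_{1}\gamma_{2}+\cdots+\gamma_{2j-1}\gamma_{2j}$, with $\gamma_{1}+\gamma_{2}$ added if $d<0$. Then $\sum_{\gamma}(-1)^{q(\gamma)}=d$, and the polar form $\beta$ of $q$ is nondegenerate. For a symmetric matrix $M$ indexed by an ordered set $R$, and for $y\in\Gamma^{R}$, put
\[
q_{M}(y)=\sum_{v}M_{vv}q(y_{v})+\sum_{v<w}M_{vw}\beta(y_{v},y_{w}).
\]
Writing $\nu(M)$ for the nullity of $M$, we claim that
\begin{equation}
\sum_{y\in\Gamma^{R}}(-1)^{q_{M}(y)}=d^{\,|R|+\nu(M)}.
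\label{gauss}
\end{equation}
Indeed, $q_{M}$ is the quadratic form on $GF(2)^{R}\otimes\Gamma$ with polar form $M\otimes\beta$ and $q_{M}(e\otimes\gamma)=(e^{T}Me)q(\gamma)$. So both sides are invariant under congruence of $M$, and both are multiplicative over direct sums. Every $M$ is congruent to a direct sum of blocks $(0)$, $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. For these, both sides are $d^{2}$, $d$ and $d^{2}$ respectively.

Let $h$ be a constant such that $h+1$ is a power of 2. After removing fewer than $3h$ vertices by (\ref{rec}), we may assume $n=3hm$. We may also assume $f=0$. Divide $V$ into three parts, each consisting of $m$ blocks of size $h$. Using the perfect Hamming code on each block gives $2^{n}/(h+1)^{3m}$ \textit{central states}. Every state arises in exactly one way from a central state by switching the smoothings on a set $F$ with at most one vertex in each block.

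Fix a central state $S$. Extend a maximal independent subset of $S$ to a frame avoiding every $x_{v}$. Let $M$ be the matrix of the resulting labeled graph, and let $Y$ be the set of vertices outside the independent subset. A state that differs from the frame exactly on $R$ has nullity $\nu(M[R])$, where $M[R]$ is the principal submatrix. By maximality, $S$ differs from the frame exactly on $Y$, and $\nu(S)=|Y|$. Hence $M[Y]=0$.

Apply (\ref{gauss}) with $R=Y\triangle F$, and sum out the variables $y_{v}$ with $v\in Y-F$. This gives
\[
d^{\,\nu(M[Y\triangle F])}=d^{\,2|Y-F|-|Y\triangle F|}\sum_{\substack{y\in\Gamma^{F}\\\lambda(F,y)=0}}(-1)^{q_{M[F-Y]}(y|_{F-Y})}.
\]
Here $\lambda(F,y)\in\Gamma^{Y}$ has $v$-coordinate $\sum_{w\in F-Y}M_{vw}y_{w}$, with $y_{v}$ added if $v\in F$. The variables $y_{v}$ with $v\in F\cap Y$ are auxiliary, and are determined by the condition $\lambda=0$.

Identify $(F,y)$ with the triple $(p_{1},p_{2},p_{3})$ of its restrictions to the three parts. Each $p_{i}$ has $N=(1+hd^{2})^{m}$ possible values. The function $\lambda$ is additive over the parts, and every other factor, including the weight in $A$ and $B$, is a product of terms involving at most two vertices. So the states belonging to $S$ contribute a sum of the form
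\[
\sum_{\lambda_{1}(p_{1})+\lambda_{2}(p_{2})+\lambda_{3}(p_{3})=0}E_{12}(p_{1},p_{2})E_{13}(p_{1},p_{3})E_{23}(p_{2},p_{3}),
\]
whose factors are monomials in $\mathbb{Q}[A,B]$ computable in polynomial time.

Sort the $p_{3}$ into classes by the value of $\lambda_{3}$. Each pair $(p_{1},p_{2})$ requires the sum of $E_{13}E_{23}$ over at most one class. For classes of size at most $\sqrt{N}$ we sum directly, in total time $O^{\ast}(N^{2.5})$. Divide the larger classes into $O(\sqrt{N})$ pieces of size at most $\sqrt{N}$. For each piece, the sums for all pairs $(p_{1},p_{2})$ form a product of an $N\times\sqrt{N}$ matrix and a $\sqrt{N}\times N$ matrix. Strassen's algorithm \cite{S}, applied to square blocks, finds it in time $O^{\ast}(N\cdot N^{2.81/2})$. Thus each central state takes time $O^{\ast}(N^{2.91})$, and the total is
\[
O^{\ast}\left(2^{n}\left(\frac{(1+hd^{2})^{2.91}}{(h+1)^{3}}\right)^{n/(3h)}\right).
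\]
The fraction is less than 1 when $h$ is large enough in terms of $d$.
\end{proof}

We do not know whether the full three-variable bracket of every marked graph can be calculated in time $O^{\ast}((2-\delta)^{n})$ for a fixed $\delta>0$.

\end{document}
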